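\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,fullpage,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\qc}{\mathrm{qc}}
\newcommand{\ho}{\mathrm{hom}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

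\begin{document}

\title{Homogenization on collapsing Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all homogenization limits of symmetric, uniformly elliptic equations along any convergent sequence of closed $n$-manifolds with bounded diameter and Ricci curvature bounded below. The limit space may be singular and of lower dimension. A tensor on it is a homogenization limit if and only if, at almost every point, it is a diagonal block of a limit of periodic composites in $\R^n$ made of the same materials in the same proportions. Thus the answer depends on the geometry only through the two dimensions. The proof slices the manifolds by flows of eigenfunctions. It also extends Morrey's lower semicontinuity theorem and the Le Dret--Raoult membrane formula to arbitrary collapse under a lower Ricci bound.
\end{abstract}

\maketitle

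\section{Introduction}

The Euclidean theory of composite materials rests on two results. The first, due to Spagnolo and to Murat and Tartar \cite{MT}, says that every uniformly elliptic sequence of coefficients has a subsequence which behaves in the limit like a single effective coefficient. The second, due to Dal Maso and Kohn (see \cite{Allaire,Raitums,BB}), says that at almost every point this coefficient is a limit of matrices given by the periodic cell formula
\begin{equation}\label{eq:cell}
a^{\ho}[\xi]=\min_{\chi\in W^{1,2}(\T^d)}\int_{\T^d}a(y)[\xi+\nabla\chi(y)]\,dy .
\end{equation}
Here $\T^d=\R^d/\Z^d$, and $A[\xi]$ stands for $\langle A\xi,\xi\rangle$. The cell formula therefore describes everything that can be made from given materials, a set known as their $G$-closure. We refer to \cite{Allaire,Milton} for the subject.

Faraco, Guijarro, Kurylev and Ruiz \cite{FGKR} obtained cell formulae on a fixed parallelizable manifold. Their original motivation, which they left for future work, was to combine homogenization with collapse, for instance under bounds on the sectional curvature. In that problem the manifolds vary and their dimension drops in the limit. The coefficients may oscillate below, at or above the size of the collapsing directions.

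In this paper we find all the limits that arise in this way, and the only curvature hypothesis is a lower Ricci bound. In such generality the manifolds need not fibre over their limit, and the limit need not be a manifold near any of its points \cite{HNW}.

Let $M_i$ be closed connected Riemannian $n$-manifolds, $n\ge2$, with
\begin{equation}\label{eq:class}
\Ric\ge-(n-1),\qquad \diam\le D,
\end{equation}
and let $m_i$ be their volumes, normalized to have mass one. We assume that they converge in the measured Gromov--Hausdorff sense to a space $(X,m)$ which is not a point. Accordingly, all the spaces lie isometrically in a compact metric space $Z$, where $M_i\to X$ in the Hausdorff distance and $m_i\wto m$. By \cite{CC3,CN}, $X$ has a measurable Euclidean tangent bundle of constant rank $k$, with $1\le k\le n$. The sequence \emph{collapses} when $k<n$. We say that $f_i\to f$ in $L^p$ if $\|f_i-\psi\|_{L^p(m_i)}\to\|f-\psi\|_{L^p(m)}$ for every $\psi\in C(Z)$.

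Fix $0<\alpha<\beta$. Let $\cS_d$ be the set of symmetric $d\times d$ matrices with spectrum in $[\alpha,\beta]$. The ordered eigenvalues $\sigma(B)=(\sigma_1\le\dots\le\sigma_d)$ of such matrices range over a compact set $\Sigma_d$. A \emph{conductivity} on $M_i$ or on $X$ is a measurable field of self-adjoint endomorphisms of the tangent spaces with spectrum in $[\alpha,\beta]$. There is no preferred frame, so the material present at a point is recorded by the eigenvalues.

\begin{Def}[$H$-limit and composition]
Let $A_i$ be conductivities on $M_i$. A conductivity $A^*$ on $X$ is their \emph{$H$-limit} if, for every $f\in C(Z)$, the weak solutions of
\[
u_i-\Div(A_i\nabla u_i)=f\ \text{ on }M_i,\qquad u-\Div(A^*\nabla u)=f\ \text{ on }(X,m)
\]
satisfy $u_i\to u$ in $L^2$. A measurable family $(\theta_x)_{x\in X}$ of probability measures on $\Sigma_n$ is their \emph{composition} if
\[
\int_{M_i}\Psi\big(q,\sigma(A_i(q))\big)\,dm_i(q)\to\int_X\int_{\Sigma_n}\Psi(x,\sigma)\,d\theta_x(\sigma)\,dm(x)\qquad\text{for all }\Psi\in C(Z\times\Sigma_n).
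\]
\end{Def}

\begin{Def}[The Euclidean $G$-closure]
For a measurable $a:\T^d\to\cS_d$, let $\theta(a)$ be the distribution of $\sigma(a)$. Let $\cG_d$ be the closure of the set of pairs $(\theta(a),a^{\ho})$, with the weak topology on measures. We put
\[
G_d(\theta)=\{B:(\theta,B)\in\cG_d\},\qquad
G_{n,k}(\theta)=\{B\in\cS_k: B\oplus B'\in G_n(\theta)\text{ for some }B'\in\cS_{n-k}\}.
\]
\end{Def}

In particular $G_{n,n}=G_n$. These sets are invariant under orthogonal conjugation, so it makes sense to ask whether an endomorphism of $T_xX$ belongs to $G_{n,k}(\theta)$. The following is our main result.

\begin{Theorem}\label{thm:main}
Let $M_i\to X$ be as above.
\begin{enumerate}
\item Every sequence of conductivities on $M_i$ has a subsequence with an $H$-limit and a composition.
\item A conductivity $A^*$ on $X$ and a measurable family $(\theta_x)$ are the $H$-limit and the composition of some sequence of conductivities on $M_i$ if and only if
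\[
A^*(x)\in G_{n,k}(\theta_x)\qquad\text{for $m$-almost every }x.
\]
\end{enumerate}
\end{Theorem}

The first part is an adaptation of the argument of Murat and Tartar, and the substance of the theorem lies in the second. The collapsing directions may be spheres, nilmanifolds or K3 surfaces, or may have no describable structure. In all cases the attainable materials are exactly those attainable on flat tori, and \eqref{eq:cell} accounts for each of them.

This is a consequence of the curvature bound. In Appendix~\ref{app:example} we give circle bundles collapsing to a flat torus, uniformly bi-Lipschitz to flat manifolds and with converging Laplacians, which carry composites that no Euclidean microstructure can reproduce.

Under collapse, the set $G_{n,k}$ can be described without solving any $n$-dimensional problem. Let $\theta^{(s)}$ denote the distribution of $(\sigma_1,\dots,\sigma_s)$ under $\theta$, and let $\bar\sigma_j=\int\sigma_j\,d\theta$.

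\begin{Theorem}\label{thm:explicit}
Let $k<n$, and let $B$ be a symmetric $k\times k$ matrix with eigenvalues $\lambda_1\le\dots\le\lambda_k$. Then $B\in G_{n,k}(\theta)$ if and only if
\begin{enumerate}
\item[(i)] $B\ge B_0$ for some $B_0\in G_k(\theta^{(k)})$, and
\item[(ii)] $\lambda_k+\dots+\lambda_{k-j+1}\le\bar\sigma_n+\dots+\bar\sigma_{n-j+1}$ for $1\le j\le k$.
\end{enumerate}
\end{Theorem}

The set $G_k$ is not known explicitly for general materials. Whenever its lower boundary is known, we obtain a closed answer.

\begin{Cor}\label{cor:examples}
Let $k<n$.
\begin{enumerate}
\item Let $\theta$ be a mixture of the isotropic phases $\alpha$ and $\beta$, both present, with harmonic mean $\mu_-$ and arithmetic mean $\mu_+$. Then $G_{n,k}(\theta)$ is given by
\begin{equation}\label{eq:twophase}
\alpha<\lambda_j\le\mu_+,\qquad \sum_{j=1}^k\frac1{\lambda_j-\alpha}\le\frac1{\mu_--\alpha}+\frac{k-1}{\mu_+-\alpha}.
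\end{equation}
\item Let $k=2$ and $\theta=\delta_\sigma$, which describes the polycrystals of a single crystal. Then $G_{n,2}(\theta)$ is given by
\[
\lambda_1\ge\sigma_1,\qquad \lambda_1\lambda_2\ge\sigma_1\sigma_2,\qquad \lambda_2\le\sigma_n,\qquad \lambda_1+\lambda_2\le\sigma_{n-1}+\sigma_n .
\]
\end{enumerate}
\end{Cor}

We also compute individual limits. Theorem~\ref{thm:cell} treats tensors which oscillate periodically, at a scale $\e_i$, in the directions that survive the collapse. Their $H$-limit is given by a cell formula on a torus bundle over $X$, in the spirit of \cite{FGKR}. No relation is required between $\e_i$ and the injectivity radius of $M_i$.

The bound (i) comes from a theorem on nonlinear, vector-valued problems. It concerns dimension reduction in elasticity, another direction proposed in \cite{FGKR}. Let $1<p<\infty$, and let $W:\R^{N\times n}\to[0,\infty)$ be continuous, with
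\begin{equation}\label{eq:W}
C^{-1}|F|^p-C\le W(F)\le C(1+|F|^p),\qquad W(FR)=W(F)\ \text{ for }R\in O(n).
\end{equation}
For $F\in\R^{N\times k}$ put $\overline W(F)=\min_{F'}W(F|F')$, the minimum over the last $n-k$ columns. Let $W_0$ be the quasiconvex envelope of $\overline W$.

\begin{Theorem}\label{thm:gamma}
The functionals $\int_{M_i}W(du)\,dm_i$ on $W^{1,p}(M_i;\R^N)$ $\Gamma$-converge, with respect to $L^p$ convergence, to the functional $\int_XW_0(du)\,dm$ on $W^{1,p}(X;\R^N)$.
\end{Theorem}

Let us compare these statements with earlier work. Hoppe, Masamune and Neukamm \cite{HMN} proved $H$-compactness on a fixed manifold and on uniformly bi-Lipschitz families, which cannot collapse. For the Laplacian, convergence under collapse is due to Fukaya \cite{Fukaya} and to Cheeger and Colding \cite{CC3}. It was extended to $p$-energies in \cite{Honda,AH}, and abstract compactness of quadratic forms on varying spaces is developed in \cite{KS}. For flat films and plates, homogenization and dimension reduction are combined in \cite{BFF,BV}, and \cite{BV} proves a local periodicity theorem for elastic plates. In a Euclidean domain, Theorem~\ref{thm:gamma} corresponds to the semicontinuity and relaxation theorems of Morrey, Acerbi--Fusco and Dacorogna \cite{AF,Dac}; see \cite{CLM} for a fixed manifold. For thin films it corresponds to the theorem of Le Dret and Raoult \cite{LR}, extended to tubular neighbourhoods in \cite{KM}. These results on $G$-closure and quasiconvexity all use a fixed system of charts.

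Our replacement for charts is the following observation. By Bochner's formula, gradients of eigenfunctions are Sobolev vector fields with uniform bounds. Composing the flows of $k$ of them, we obtain maps from a $k$-dimensional cube of fixed size into $M_i$. These maps sweep out $M_i$ evenly, and they are uniformly Lipschitz off a small set, even at scales far below the size of the collapsing directions. The Lipschitz bound for one flow is an adaptation of an argument of Kapovitch and Wilking \cite{KW}. Euclidean inequalities can then be applied on each cube and averaged. This gives lower bounds only. They suffice because a single collapsed direction makes $G_{n,k}(\theta)$ convex.

The paper has three parts. Part~\ref{part:limit} collects the calculus that we need on $M_i$ and $X$. Part~\ref{part:slicing} constructs the slices and proves Theorem~\ref{thm:gamma}. Part~\ref{part:equations} deals with linear equations. There, Section~\ref{sec:H} proves compactness and the cell formula, and Section~\ref{sec:blocks} is purely Euclidean. Section~\ref{sec:necessary} shows that every $H$-limit takes values in $G_{n,k}$, with a separate argument for $k=n$, and Section~\ref{sec:proof} completes the proofs. The appendices contain some classical facts on composites and the example mentioned above.

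Two questions remain open. We do not know whether Theorem~\ref{thm:main}(2) holds for elliptic systems or for nonsymmetric tensors, since Section~\ref{sec:blocks} relies on diagonalizing the effective tensor by a rotation. It would also be natural to allow the $M_i$ themselves to be nonsmooth spaces with a synthetic Ricci bound.

\part{Ricci limit spaces}\label{part:limit}

\section{Calculus along the sequence}

\subsection{Estimates on one manifold}
Let $(M,m)$ be a closed connected manifold satisfying \eqref{eq:class}, with normalized volume. In this subsection and in Section~\ref{sec:flows}, constants depend only on $n$, $D$, $p$ and $N$.

The measure $m$ is doubling by the Bishop--Gromov inequality. Hence the maximal operator $\cM h(q)=\sup_r\fint_{B_r(q)}|h|\,dm$ is of weak type $(1,1)$ and is bounded on $L^p$ for $p>1$. For a continuous $h\ge0$, let $I_h(z,z')$ be the infimum of $\int_\gamma h$ over the minimizing geodesics $\gamma$ from $z$ to $z'$. The segment inequality of \cite{CC96} states that
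\begin{equation}\label{eq:segment}
\int_{B_r(q)}\int_{B_r(q)}I_h\,dm\,dm\le Cr\,m(B_r(q))\int_{B_{2r}(q)}h\,dm .
\end{equation}
It implies a $(1,1)$-Poincar\'e inequality. Therefore every Sobolev map $v$ satisfies, for $z,z'$ outside a null set (see \cite{HK}),
\begin{equation}\label{eq:haj}
|v(z)-v(z')|\le C\,d(z,z')\big(\cM|dv|(z)+\cM|dv|(z')\big).
\end{equation}
We will use the truncation of Acerbi and Fusco \cite{AF} in the following form.

\begin{Lemma}[Lipschitz truncation]\label{lem:trunc}
For every $\delta>0$ there is $\Lambda\ge1$ with the following property. Given $v\in W^{1,p}(M;\R^N)$ and $0<s\le\infty$, there is a $\Lambda$-Lipschitz map $v'$ with $|v'|\le\sqrt N s$ and
\[
\int_{\{v'\ne v\}}(1+|dv'|^p)\,dm\le\delta\int_M|dv|^p\,dm+2\Lambda^p\,m(\{|v|>s\}).
\]
The same holds on the tori $\R^n/\ell\Z^n$, with $\Lambda$ independent of $\ell$.
\end{Lemma}

\begin{proof}
The maximal theorem gives $\sum_{j\ge1}2^{jp}m(\{\cM|dv|>2^j\})\le C\int|dv|^p$. So for each $J$ there is $\lambda\in\{2,4,\dots,2^J\}$ with $\lambda^pm(\{\cM|dv|>\lambda\})\le CJ^{-1}\int|dv|^p$. By \eqref{eq:haj}, $v$ is $C\lambda$-Lipschitz on $\{\cM|dv|\le\lambda,\ |v|\le s\}$, up to a null set. Extend each component from this set by McShane's theorem, truncate it at $\pm s$, and take $J$ large. On tori all the constants are invariant under scaling.
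\end{proof}

If $v_i\to0$ in $L^p$, we can let $s=s_i\to0$ so slowly that the last term tends to zero. Then $v_i'\to0$ uniformly.

\subsection{The limit space}
We use the following known facts, for $1<p<\infty$.
\begin{enumerate}
\item[(L1)] The measure $m$ is doubling. Lipschitz functions on $X$ have gradients, which span $TX$, and they are dense in $W^{1,p}(X)$. The Laplacian of $(X,m)$ has discrete spectrum and Lipschitz eigenfunctions \cite{Cheeger,CC3}.
\item[(L2)] The linear span $\cD$ of the eigenfunctions is dense in $C(X)$ and in $W^{1,p}(X)$. Indeed, the heat semigroup maps $L^2$ boundedly into the Lipschitz functions, and it increases Lipschitz constants at most by a factor $e^{(n-1)t}$ (see \cite{AGS}).
\item[(L3)] There are linear maps $\cD\to C^\infty(M_i)$, $b\mapsto b_i$, such that $b_i\to b$ and $\Delta b_i\to\Delta b$ uniformly, and $\sup_i\|\nabla b_i\|_\infty<\infty$. This is the spectral convergence theorem of \cite{CC3}, together with the gradient estimate for eigenfunctions. For $b$ in an eigenbasis, $b_i$ is a spectral projection of a continuous extension of $b$ to $Z$.
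\item[(L4)] A bounded sequence in $W^{1,p}(M_i)$ has a subsequence converging in $L^p$ to an element of $W^{1,p}(X)$ \cite{Honda,AH}.
\end{enumerate}
We write $u_i\wto u$ in $W^{1,p}$ when $u_i$ is bounded in $W^{1,p}$ and $u_i\to u$ in $L^p$.

Fix representatives for the gradients of an eigenbasis and extend them linearly. By (L1) and (L2), the map $b\mapsto\nabla b(x)$ from $\cD$ to $T_xX$ is onto for almost every $x$. The rational combinations of the eigenbasis form a countable set $\cD_0$, whose image is then dense in $T_xX$.

For $b=(b^1,\dots,b^l)\in\cD^l$ we regard $\nabla b$ as the linear map $\xi\mapsto\sum\xi_j\nabla b^j$ on $\R^l$. We put
\[
g(b)=\big(\langle\nabla b^j,\nabla b^{j'}\rangle\big)_{j,j'},\qquad E(b)=\nabla b\;g(b)^{-1/2}.
\]
Thus $E(b)$ is an orthonormal $l$-frame wherever $g(b)$ is invertible. The same notation applies to $b_i$. The next lemma is known \cite{Honda,AH}, and we include its short proof.

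\begin{Lemma}\label{lem:gram}
Let $b,c\in\cD$. Then $\Hess b_i$ is bounded in $L^2$, and $\langle\nabla b_i,\nabla c_i\rangle\to\langle\nabla b,\nabla c\rangle$ in $L^p$. Moreover, for every $u\in W^{1,p}(X)$ there are smooth $\tilde u_i\to u$ in $L^p$ such that
\begin{equation}\label{eq:tilde}
\limsup_i\|\nabla\tilde u_i-\nabla b_i\|_p\le\|\nabla u-\nabla b\|_p\qquad\text{for all }b\in\cD .
\end{equation}
\end{Lemma}

\begin{proof}
Bochner's formula gives $\int|\Hess b_i|^2\le\int|\Delta b_i|^2+(n-1)\int|\nabla b_i|^2$. So $\langle\nabla b_i,\nabla c_i\rangle$ is bounded in $L^\infty$ and in $W^{1,2}$, and by (L4) it is precompact in $L^p$. Its limit is identified by (L3) and the identity
\[
2\int\psi\langle\nabla b,\nabla c\rangle=\int\big(bc\,\Delta\psi-\psi b\,\Delta c-\psi c\,\Delta b\big),\qquad\psi\in\cD,
\]
which also holds on $M_i$ for $\psi_i,b_i,c_i$. In particular $\|\nabla b_i\|_p\to\|\nabla b\|_p$ for every $b\in\cD$. For the last claim, take $b^l\in\cD$ converging to $u$ in $W^{1,p}$, and set $\tilde u_i=b_i^{l_i}$ with $l_i\to\infty$ slowly enough.
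\end{proof}

\subsection{The div--curl lemma}
Let $V_i$ be vector fields on $M_i$, bounded in $L^2$. We write $V_i\wto V$ if
\[
\langle V_i,\nabla b_i\rangle\,m_i\wto\langle V,\nabla b\rangle\,m\qquad\text{for all }b\in\cD .
\]
Finite sums $\sum\psi_l\nabla b^l$ with $\psi_l\in C(Z)$ are dense in $L^2(TX)$. By Lemma~\ref{lem:gram}, their norms are the limits of those of $\sum\psi_l\nabla b_i^l$. It follows that bounded sequences have weakly convergent subsequences, and that $\int\psi|V|^2\le\liminf\int\psi|V_i|^2$ for continuous $\psi\ge0$.

We call an $L^2$-bounded sequence $V_i$ \emph{tame} if $\int\langle V_i,\nabla v_i\rangle\,dm_i\to0$ whenever $v_i\wto0$ in $W^{1,2}$. This holds if $\Div V_i$ is bounded in $L^2$, and in particular for $V_i=\nabla b_i$.

\begin{Lemma}[Div--curl]\label{lem:divcurl}
If $V_i\wto V$ is tame and $u_i\wto u$ in $W^{1,2}$, then $\langle V_i,\nabla u_i\rangle m_i\wto\langle V,\nabla u\rangle m$. In particular $\nabla u_i\wto\nabla u$.
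\end{Lemma}

\begin{proof}
It is enough to test against a Lipschitz function $\psi$ on $Z$. Tameness, applied to $v_i=\psi(u_i-\tilde u_i)$, gives $\int\psi\langle V_i,\nabla u_i-\nabla\tilde u_i\rangle\to0$. By \eqref{eq:tilde}, every limit point of $\int\psi\langle V_i,\nabla\tilde u_i\rangle$ is within $C\|\nabla u-\nabla b\|_2$ of $\int\psi\langle V,\nabla b\rangle$. Now let $b\to u$.
\end{proof}

\part{Slicing and quasiconvexity}\label{part:slicing}

\section{Slicing by flows}\label{sec:flows}

In this section $(M,m)$ is a single manifold satisfying \eqref{eq:class}. Flows of Sobolev vector fields in $\R^n$ are Lipschitz off a small set \cite{CDL}. Estimates of this kind under a lower Ricci bound appear in \cite{CN,KW,BS}. We prove the version that we need by the induction on scales of \cite{KW}.

\begin{Lemma}\label{lem:KW}
There is $\eta_0=\eta_0(n,D)\in(0,\frac12)$ with the following property. Let $Y$ be a smooth vector field with $|\Div Y|\le1$ and flow $\Phi_t$. Let $h\ge|\nabla Y|$ be continuous, and let $0<\tau\le1$. Then the maps $\Phi_t$, $0\le t\le\tau$, are $6$-Lipschitz on the set
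\[
S=\Big\{q\in M:\int_0^\tau\cM h(\Phi_tq)\,dt\le\eta_0\Big\}.
\]
\end{Lemma}

\begin{proof}
Fix $q\in S$ and write $q_t=\Phi_tq$. For $r>0$ and $s\in[0,\tau]$, let
\[
P_r(s)=\{z\in B_r(q_s): d(\Phi_{t-s}z,q_t)<2r\text{ for all }t\in[0,\tau]\}.
\]
We claim that there is $C_0=C_0(n,D)$ such that, if $C_0\eta_0\le\frac12$, then for every $r$
\begin{equation}\label{eq:ind}
m\big(B_r(q_s)\setminus P_r(s)\big)\le C_0\eta_0\,m(B_r(q_s))\qquad\text{for all }s\in[0,\tau].
\end{equation}
Since $h\le\cM h$, Gronwall's inequality gives $|d\Phi_{t-s}(q_s)|\le e^{\eta_0}<2$. By smoothness, $P_r(s)=B_r(q_s)$ for all $s$ once $r$ is small enough. It therefore suffices to deduce \eqref{eq:ind} at radius $r$ from \eqref{eq:ind} at radius $r/10$.

The map $\Phi_{t-s}$ has Jacobian between $e^{-1}$ and $e$, and it sends $P_{r/10}(s)$ into $B_{r/5}(q_t)$. Hence $m(B_{r/10}(q_s))\le2e\,m(B_{r/5}(q_t))$ for all $s$ and $t$. Fix $s$ and put $V=m(B_r(q_s))$. By doubling, all the balls $B_\rho(q_t)$ with $r/10\le\rho\le6r$ have measure comparable to $V$, and so does $P_{r/10}(s)$. The constants do not depend on $C_0$.

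Let $z\in B_r(q_s)\setminus P_r(s)$ and $z'\in P_{r/10}(s)$, and write $z_t=\Phi_{t-s}z$, $z_t'=\Phi_{t-s}z'$. Let $t_*$ be a time closest to $s$ at which $d(z_t,q_t)=2r$. Between $s$ and $t_*$ both points stay in $B_{3r}(q_t)$. Their distance is at most $1.1r$ at time $s$, and at least $1.8r$ at time $t_*$. By the first variation formula, at almost every time its derivative equals $\int_\gamma\langle\nabla_{\gamma'}Y,\gamma'\rangle$ for each minimizing geodesic $\gamma$ between them. Thus
\[
0.7\,r\le\int_0^\tau \mathbf 1_{\{z_t,z'_t\in B_{3r}(q_t)\}}\,I_h(z_t,z_t')\,dt .
\]
We integrate in $z$ and $z'$, change variables by the flow and apply \eqref{eq:segment}. This gives
\[
r\,m\big(B_r(q_s)\setminus P_r(s)\big)\,V\le CrV^2\int_0^\tau\cM h(q_t)\,dt\le CrV^2\eta_0 ,
\]
which is \eqref{eq:ind} with $C_0=C$.

Finally, let $q,q'\in S$ and $r=d(q,q')$. Then $B_r(q)\subset B_{2r}(q')$, and these two balls have comparable measures. If $\eta_0$ is small, \eqref{eq:ind} provides a point which lies both in the set $P_r(0)$ of $q$ and in the set $P_{2r}(0)$ of $q'$. Hence $d(\Phi_tq,\Phi_tq')\le2r+4r$.
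\end{proof}

\begin{Prop}[Slicing]\label{prop:slice}
Let $Y^1,\dots,Y^k$, $k\le n$, be smooth vector fields with flows $\Phi^j_t$. Assume that $|Y^j|\le1$, that $|\Div Y^j|\le1$, and that $h=\sum|\nabla Y^j|$ satisfies $\|h\|_2\le1$. For $0<\tau\le\eta_0^2$ put $Q=[0,\tau]^k$ and
\[
\varphi_q(t)=\Phi^k_{t_k}\circ\dots\circ\Phi^1_{t_1}(q),\qquad q\in M,\ t\in Q .
\]
There is a Borel set $T\subset M\times Q$, with sections $T_q\subset Q$, such that:
\begin{enumerate}
\item for each $t$, the map $q\mapsto\varphi_q(t)$ is a diffeomorphism which moves points by at most $k\tau$ and has Jacobian between $e^{-k\tau}$ and $e^{k\tau}$;
\item $\int_M|Q\setminus T_q|\,dm(q)\le C\sqrt\tau\,|Q|$;
\item $\varphi_q$ is $C$-Lipschitz on $T_q$;
\item $|\partial_j\varphi_q(t)-Y^j(\varphi_q(t))|\le C\sqrt\tau$ for $t\in T_q$.
\end{enumerate}
\end{Prop}

\begin{proof}
Statement (1) is clear. Let $S^j=\{z:\int_0^\tau\cM h(\Phi^j_sz)\,ds\le\sqrt\tau\}$. Since $\int\cM h\,dm\le C$, Chebyshev's inequality gives $m(M\setminus S^j)\le C\sqrt\tau$. Put $q_0(t)=q$ and $q_j(t)=\Phi^j_{t_j}q_{j-1}(t)$. Let $T$ be the set of $(q,t)$ such that $q_{j-1}(t)\in S^j$ for every $j$. Then (2) follows from the Jacobian bounds and Fubini's theorem.

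For $t,t'\in T_q$, Lemma~\ref{lem:KW} gives
\[
d(q_j(t),q_j(t'))\le6\,d(q_{j-1}(t),q_{j-1}(t'))+|t_j-t_j'|,
\]
and (3) follows by induction on $j$.

The vector $\partial_j\varphi_q(t)$ is obtained by pushing $Y^j(q_j(t))$ forward by the flows $\Phi^{j+1},\dots,\Phi^k$. Let $\zeta$ be the difference between the pushed vector and $Y^j$, so that $\zeta=0$ initially. Along an integral curve of $Y^l$, $l>j$, its covariant derivative is
\[
\nabla_\zeta Y^l+\nabla_{Y^j}Y^l-\nabla_{Y^l}Y^j ,
\]
which has norm at most $h(1+|\zeta|)$. If $t\in T_q$, each of the flows therefore multiplies $1+|\zeta|$ by at most $e^{\sqrt\tau}$. This proves (4).
\end{proof}

\section{Lower semicontinuity}

Recall that a continuous $f:\R^{N\times k}\to\R$ is \emph{quasiconvex} if $f(F)\le\fint_Qf(F+\nabla\phi)$ for every $F$, every cube $Q$ and every Lipschitz $\phi$ vanishing on $\partial Q$. Periodic test maps give the same notion. The quasiconvex envelope $f^{\qc}(F)$ of a continuous function bounded below is the infimum of these averages. A quasiconvex function is convex in each column. If moreover $0\le f\le C(1+|F|^p)$, then
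\begin{equation}\label{eq:plip}
|f(F)-f(F')|\le C(1+|F|+|F'|)^{p-1}|F-F'| .
\end{equation}
All of this can be found in \cite{Dac}.

\begin{Theorem}[Compensated compactness]\label{thm:core}
Let $Y_i=(Y_i^1,\dots,Y_i^k)$ be smooth vector fields on $M_i$ with
\[
\sup_{i,j}\big(\|Y_i^j\|_\infty+\|\Div Y_i^j\|_\infty+\|\nabla Y_i^j\|_2\big)<\infty .
\]
Let $f:\R^{N\times k}\to\R$ be quasiconvex, with $0\le f\le C(1+|F|^p)$. Suppose that $v_i\wto0$ in $W^{1,p}$, that $F_i\to F$ in $L^p$, and that $\psi_i\to\psi$ in $L^1$ with $0\le\psi_i\le1$. Then
\[
\liminf_i\int_{M_i}\psi_i\,f(F_i+dv_i\,Y_i)\,dm_i\ge\int_X\psi\,f(F)\,dm ,
\]
where $dv_i\,Y_i$ is the $N\times k$ matrix with columns $dv_i(Y_i^j)$.
\end{Theorem}

\begin{proof}
Dividing $Y_i$ and multiplying $v_i$ by a constant, we may assume the normalization of Proposition~\ref{prop:slice}. We make three further reductions, each at the cost of an arbitrarily small error. By \eqref{eq:plip}, we may assume that $F_i=F$ is a continuous function on $Z$. By Lemma~\ref{lem:trunc} and since $f\ge0$, we may then assume that the $v_i$ are $\Lambda$-Lipschitz and that $s_i=\sup|v_i|\to0$. The integrands are now uniformly bounded, so we may also assume that $\psi_i=\psi\in C(Z)$. From here on, constants may depend on $\Lambda,f,F,\psi$. We write $\omega(\tau)$ for quantities which are independent of $i$ and tend to zero with $\tau$.

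Fix $\tau$ and apply Proposition~\ref{prop:slice} on $M_i$. For each $q$, the map $v_i\circ\varphi_q$ is $C$-Lipschitz on $T_q$. Extend its components from $T_q$ to $Q$, keeping the Lipschitz constant and the bound $s_i$. Then truncate them between $-\dist(\cdot,\partial Q)$ and $\dist(\cdot,\partial Q)$. The resulting map $\phi_q$ is $C$-Lipschitz and vanishes on $\partial Q$. It agrees with $v_i\circ\varphi_q$ on
\[
T_q'=\{t\in T_q:\dist(t,\partial Q)>s_i\}.
\]
By Proposition~\ref{prop:slice}(1), $v_i$ is differentiable at $\varphi_q(t)$ for almost every $(q,t)$. So, by (4), for almost every $q$,
\[
|\nabla\phi_q-(dv_i\,Y_i)\circ\varphi_q|\le C\sqrt\tau\qquad\text{almost everywhere on }T_q' .
\]
Quasiconvexity now gives
\[
f(F(q))\le\fint_Qf(F(q)+\nabla\phi_q)\,dt
\le\fint_Qf(F+dv_i\,Y_i)\circ\varphi_q\,dt+\omega(\tau)+C\frac{|Q\setminus T_q|}{|Q|}+C\frac{s_i}\tau .
\]
We multiply by $\psi(q)$, integrate in $q$, and change variables for each fixed $t$. By (1) and (2) of the proposition,
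\[
\int_{M_i}\psi f(F)\,dm_i\le\int_{M_i}\psi f(F+dv_i\,Y_i)\,dm_i+\omega(\tau)+Cs_i/\tau .
\]
Let $i\to\infty$, and then $\tau\to0$.
\end{proof}

\begin{Prop}\label{prop:liminf}
Let $W$ satisfy \eqref{eq:W}. If $u_i\wto u$ in $W^{1,p}$ and $W(du_i)\,m_i\wto\nu$, then $\nu\ge W_0(du)\,m$.
\end{Prop}

\begin{proof}
Let $b\in\cD^k$ and $0<\eta<\frac12$. At points where $|g(b_i)-I|\le\eta$ we have $|E(b_i)-\nabla b_i|\le C\eta$. Completing $E(b_i)$ to an orthonormal basis and using \eqref{eq:plip}, we find there
\[
W(du_i)\ge W_0\big(du_i\,E(b_i)\big)\ge W_0(du_i\nabla b_i)-C\eta\big(1+W(du_i)\big).
\]
Let $\zeta$ be a continuous function on matrices with values in $[0,1]$, equal to $1$ where $|g-I|\le\eta/2$ and to $0$ where $|g-I|\ge\eta$. Given $\psi\in C(Z;[0,1])$, we apply Theorem~\ref{thm:core} with
\[
f=W_0,\qquad Y_i=\nabla b_i,\qquad v_i=u_i-\tilde u_i,\qquad F_i=d\tilde u_i\nabla b_i,\qquad\psi_i=\psi\,\zeta(g(b_i)).
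\]
Its hypotheses hold by (L3) and Lemma~\ref{lem:gram}, with $F=du\,\nabla b$. We obtain
\[
(1+C\eta)\,\nu+C\eta\,m\ge\zeta(g(b))\,W_0(du\,\nabla b)\,m .
\]
Take densities with respect to $m$, simultaneously for all $b\in\cD_0^k$ and all rational $\eta$. At almost every $x$ we can let $\nabla b(x)$ tend to an orthonormal basis of $T_xX$, and then let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
The lower bound follows from (L4) and Proposition~\ref{prop:liminf}.

For the upper bound, note that $W^{\qc}$ is $O(n)$-invariant. It is thus even, as well as convex, in each column, and so $W^{\qc}(F|0)\le W^{\qc}(F|F')\le W(F|F')$ for every $F'$. The function $F\mapsto W^{\qc}(F|0)$ is quasiconvex, as we see by testing with periodic maps of $k$ variables. Hence $W^{\qc}(F|0)\le W_0(F)$.

By invariance, $W^{\qc}(F)$ is a continuous function of $FF^T$. For $b\in\cD^N$ we have $db_i\,db_i^T=g(b_i)$, so Lemma~\ref{lem:gram} gives
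\[
\int_{M_i}W^{\qc}(db_i)\,dm_i\to\int_XW^{\qc}(db|0)\,dm\le\int_XW_0(db)\,dm .
\]
On each fixed $M_i$ we apply the relaxation theorem \cite{AF,Dac}, with prescribed boundary values, in the simplices of a fine triangulation. It provides $u_i$ with $\|u_i-b_i\|_p\le1/i$ and $\int W(du_i)\le\int W^{\qc}(db_i)+1/i$. This is a recovery sequence for $b$. The general case follows from (L2) and a diagonal argument.
\end{proof}

\part{Elliptic equations}\label{part:equations}

\section{\texorpdfstring{$H$}{H}-convergence and the cell formula}\label{sec:H}

\subsection{Compactness}
We first observe that $H$-limits are unique. The solution operator determines the form $\cE(u,v)=\int\langle A^*\nabla u,\nabla v\rangle\,dm$. In turn, the form determines $A^*$, because
\[
2\int\psi\langle A^*\nabla b,\nabla c\rangle\,dm=\cE(\psi b,c)+\cE(\psi c,b)-\cE(\psi,bc),\qquad\psi,b,c\in\cD .
\]
For existence we follow the method of oscillating test functions \cite{MT}.

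\begin{Prop}[Correctors]\label{prop:corr}
Let $A_i$ be conductivities on $M_i$. After passing to a subsequence, they have an $H$-limit $A^*$, and for every $b\in\cD$ there are functions $w_i=w_i(b)$ such that $w_i\wto b$ in $W^{1,2}$, the fields $A_i\nabla w_i$ are tame, and
\begin{equation}\label{eq:corr}
A_i\nabla w_i\wto A^*\nabla b,\qquad A_i[\nabla w_i]\,m_i\wto A^*[\nabla b]\,m .
\end{equation}
\end{Prop}

\begin{proof}
Write $\cE_i(w)=\int A_i[\nabla w]\,dm_i$. For $b$ in the eigenbasis and $l\in\mathbb N$, let
\[
e_i(l)=\min_w\big\{\cE_i(w)+l\|w-b_i\|_2^2\big\}\le\cE_i(b_i).
\]
Pass to a subsequence along which all the limits $e(l)=\lim_ie_i(l)$ exist. They increase to a finite number $e$. Choose $l_i\to\infty$ so slowly that $e_i(l_i)\to e$, and let $w_i$ be the corresponding minimizers. Then $w_i\wto b$ and $\limsup\cE_i(w_i)\le e$.

On the other hand, $\liminf\cE_i(u_i)\ge e$ for every sequence $u_i\wto b$. Taking $u_i=w_i+tv_i$ with $v_i\wto0$, we get
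\[
\liminf_i\Big(2t\int\langle A_i\nabla w_i,\nabla v_i\rangle\,dm_i+t^2\cE_i(v_i)\Big)\ge0\qquad\text{for all }t\in\R .
\]
Letting $t\to0$ from both sides shows that $A_i\nabla w_i$ is tame. Along a further subsequence, $A_i\nabla w_i\wto V(b)$. We extend $w_i(b)$ and $V(b)$ linearly to $\cD$.

By Lemma~\ref{lem:divcurl}, $\langle A_i\nabla w_i(b),\nabla w_i(c)\rangle m_i\wto\langle V(b),\nabla c\rangle m$. The limit is therefore symmetric in $b$ and $c$. By lower semicontinuity,
\[
\alpha|\nabla b|^2\le\langle V(b),\nabla b\rangle,\qquad|V(b)|^2\le\beta\langle V(b),\nabla b\rangle .
\]
At almost every $x$ these relations hold for all $b,c\in\cD_0$, hence for all $b,c\in\cD$. They show that $V(b)=A^*\nabla b$ for a conductivity $A^*$, which gives \eqref{eq:corr}.

Finally, let $u_i-\Div(A_i\nabla u_i)=f$. The $u_i$ are bounded in $W^{1,2}$. If $u_i\wto u$ along a subsequence, then testing with $w_i(b)$ and using Lemma~\ref{lem:divcurl} gives $\int ub+\langle A^*\nabla b,\nabla u\rangle\,dm=\int fb\,dm$ for all $b\in\cD$. So $u$ is the solution of the limit problem, and $A^*$ is the $H$-limit.
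\end{proof}

Compositions exist along subsequences, by weak compactness and disintegration of measures on $Z\times\Sigma_n$. This proves Theorem~\ref{thm:main}(1).

\subsection{Periodic tensors}
The next lemma identifies an $H$-limit from approximate correctors.

\begin{Lemma}\label{lem:compare}
Suppose that $A_i$ has $H$-limit $A^*$. Let $u_i\wto b\in\cD$ in $W^{1,2}$, and let $V_i\wto V$ be tame. Then, for every continuous $\psi\ge0$,
\[
\int\psi\,|A^*\nabla b-V|^2\,dm\le(1+\beta/\alpha)^2\liminf_i\int\psi\,|A_i\nabla u_i-V_i|^2\,dm_i .
\]
\end{Lemma}

\begin{proof}
Pass to a subsequence which realizes the lower limit and has correctors $w_i=w_i(b)$. Put $v_i=w_i-u_i$. By Lemma~\ref{lem:divcurl}, $\int\psi\langle A_i\nabla w_i-V_i,\nabla v_i\rangle\to0$. Hence
\[
\alpha\int\psi|\nabla v_i|^2\le\int\psi A_i[\nabla v_i]=\int\psi\langle V_i-A_i\nabla u_i,\nabla v_i\rangle+o(1).
\]
In the norm of $L^2(\psi m_i)$ this gives $\|A_i\nabla w_i-V_i\|\le(1+\beta/\alpha)\|A_i\nabla u_i-V_i\|+o(1)$. We conclude by lower semicontinuity.
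\end{proof}

\begin{Theorem}[Cell formula]\label{thm:cell}
Let $b\in\cD^k$, let $U\subset Z$ be open, let $a:Z\times\T^k\to\cS_k$ be H\"older continuous, and let $\e_i\to0$ be any positive sequence. Let $A_i$ be conductivities such that
\[
A_i(q)\,E(b_i)=E(b_i)\;a\big(q,b_i(q)/\e_i\big)
\]
at the points $q\in U\cap M_i$ where $g(b_i)$ is invertible. Then the $H$-limit $A^*$ of any subsequence satisfies
\[
A^*(x)[E(b)\xi]=\min_{\chi\in W^{1,2}(\T^k)}\int_{\T^k}a(x,y)\big[\xi+g(b)(x)^{1/2}\nabla\chi(y)\big]\,dy,\qquad\xi\in\R^k,
\]
at almost every $x\in U\cap X$ where $g(b)$ is invertible.
\end{Theorem}

The right-hand side is the cell formula on the flat torus $T_xX/\Gamma_x$, where $\Gamma_x$ is the lattice $(db_x)^{-1}\Z^k$.

\begin{proof}
Fix $x_0\in Z$, a positive definite matrix $g_0$ and $\zeta\in\R^k$. Put $\tilde a=g_0^{1/2}a(x_0,\cdot)g_0^{1/2}$, and let $\chi$ be the periodic solution of $\Div\tilde a(\zeta+\nabla\chi)=0$. Its flux has mean $P=\tilde a^{\ho}\zeta$. Being divergence free, the flux can be written as
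\[
\big(\tilde a(\zeta+\nabla\chi)\big)_j=P_j+\sum_l\partial_lS_{jl},
\]
with $S$ periodic and skew-symmetric. By the Schauder estimates, $\chi$ and $S$ are of class $C^1$. Let $c=g_0^{-1}b\in\cD^k$ and $s_{jl}=\e_iS_{jl}(b_i/\e_i)$, and define
\[
u_i=\zeta\cdot b_i+\e_i\chi(b_i/\e_i),\qquad R_i=\sum_{j,l}\langle\nabla s_{jl},\nabla c_i^l\rangle\nabla c_i^j,\qquad V_i=\nabla c_i\,P+R_i .
\]
The fields $\nabla u_i$ and $R_i$ are uniformly bounded. For smooth $v$, integration by parts and skew-symmetry give
\[
\int\langle R_i,\nabla v\rangle=-\sum_{j,l}\int s_{jl}\,\Big\langle\Delta c_i^l\,\nabla c_i^j+\tfrac12[\nabla c_i^l,\nabla c_i^j],\nabla v\Big\rangle .
\]
By the Hessian bound in Lemma~\ref{lem:gram}, this is at most $C\e_i\|\nabla v\|_2$. So $R_i$ is tame. Likewise, for Lipschitz $\psi$ and $f\in\cD$,
\[
\int\psi\langle R_i,\nabla f_i\rangle=-\sum_{j,l}\int s_{jl}\Div\big(\psi\langle\nabla c_i^j,\nabla f_i\rangle\nabla c_i^l\big)=O(\e_i).
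\]
Thus $V_i$ is tame and $V_i\wto\nabla b\,g_0^{-1}P$.

At a point $q\in U\cap M_i$ where $g(b_i)=g_0$ and $a(q,\cdot)=a(x_0,\cdot)$, both $A_i\nabla u_i$ and $V_i$ equal $\nabla b_i\,g_0^{-1}\tilde a(\zeta+\nabla\chi)$. At a general point of $U\cap M_i$, the same computation gives
\[
|A_i\nabla u_i-V_i|\le C\big(|g(b_i)-g_0|+d(\cdot,x_0)^\gamma\big).
\]
Here $\gamma$ is the H\"older exponent of $a$, and $C$ is locally bounded in $(g_0,\zeta)$. Where $g(b_i)$ is far from $g_0$, the inequality holds because its left side is bounded. By Lemmas~\ref{lem:compare} and \ref{lem:gram},
\[
|A^*\nabla b\,\zeta-\nabla b\,g_0^{-1}P|\le C\big(|g(b)-g_0|+d(\cdot,x_0)^\gamma\big)\qquad\text{almost everywhere on }U\cap X.
\]
Let $(x_0,g_0,\zeta)$ range over a countable dense set. At almost every $x$ where $g(b)$ is invertible, we can let $(x_0,g_0)\to(x,g(b)(x))$. We obtain $A^*[\nabla b\,\zeta]=\tilde a^{\ho}[\zeta]$ for the limiting $\tilde a$. This is the claim, with $\xi=g(b)^{1/2}\zeta$.
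\end{proof}

\section{Diagonal blocks of Euclidean composites}\label{sec:blocks}

The goal of this section is to show that conditions (i) and (ii) of Theorem~\ref{thm:explicit} imply $B\in G_{n,k}(\theta)$. We begin by expressing (i) through quasiconvex functions, following Kohn and Strang \cite{KoS}. For $c\in C(\Sigma_s)$ let
\[
W_c(F)=\min_{B\in\cS_s}\big\{\tr(FBF^T)+c(\sigma(B))\big\},\qquad F\in\R^{s\times s}.
\]

\begin{Lemma}[Energy bounds]\label{lem:dual}
Let $1\le s\le d$.
\begin{enumerate}
\item[(a)] If $A\in\cS_d$ and $H=(F|F')\in\R^{s\times d}$, then $W_c(F)\le\tr(HAH^T)+c(\sigma_1(A),\dots,\sigma_s(A))$.
\item[(b)] Let $B$ be the upper left $s\times s$ block of a matrix in $G_d(\theta)$, and let $\theta'=\theta^{(s)}$. Then
\begin{equation}\label{eq:dual}
\tr(FBF^T)+\int c\,d\theta'\ge W_c^{\qc}(F)\qquad\text{for all }F\in\R^{s\times s},\ c\in C(\Sigma_s).
\end{equation}
\item[(c)] If a symmetric matrix $B$ and a probability measure $\theta'$ on $\Sigma_s$ satisfy \eqref{eq:dual}, then $B\ge B_0$ for some $B_0\in G_s(\theta')$.
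\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Define the Schur complement $A'$ by $A'[\xi]=\min_{\xi'}A[(\xi,\xi')]$, $\xi\in\R^s$. Its inverse is the upper left block of $A^{-1}$. Cauchy's interlacing theorem therefore gives $\sigma_j(A')\ge\sigma_j(A)$ for $j\le s$. Lowering the eigenvalues of $A'$, we find $B\le A'$ with $\sigma(B)=(\sigma_1(A),\dots,\sigma_s(A))$. Use this $B$ in the definition of $W_c$.

(b) By continuity we may assume that the matrix is $a^{\ho}$ and that $\theta=\theta(a)$. Let the components of $\phi:\T^d\to\R^s$ be the minimizers in \eqref{eq:cell} for the rows of $(F|0)$. By (a), the left side of \eqref{eq:dual} is at least $\int_{\T^d}W_c(F+\nabla'\phi)$, where $\nabla'$ is the gradient in the first $s$ variables. On almost every $s$-dimensional slice this average is at least $W_c^{\qc}(F)$.

(c) Consider the set $\mathcal L=\{(\vartheta,B_1):B_1\ge B_0\text{ for some }B_0\in G_s(\vartheta)\}$. It is closed, because $\cG_s$ is compact. It is convex by Lemma~\ref{lem:classical}(b) and the inequality $a^{\ho}\le\int a$. If $(\theta',B)\notin\mathcal L$, the Hahn--Banach theorem gives $c\in C(\Sigma_s)$ and a symmetric matrix $P$ with
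\[
\tr(PB)+\int c\,d\theta'<\mu:=\inf_{(\vartheta,B_1)\in\mathcal L}\Big\{\tr(PB_1)+\int c\,d\vartheta\Big\}.
\]
Since $\mu>-\infty$, we have $P\ge0$, say $P=F^TF$. Given a periodic Lipschitz map $\phi$, choose a measurable $a(y)$ which attains the minimum in $W_c(F+\nabla\phi(y))$. Then
\[
\int_{\T^s}W_c(F+\nabla\phi)\ge\tr(Fa^{\ho}F^T)+\int c\,d\theta(a)\ge\mu .
\]
So $W_c^{\qc}(F)\ge\mu$, which contradicts \eqref{eq:dual}.
\end{proof}

\begin{Lemma}[Columnar composites]\label{lem:column}
Let $\theta$ be a probability measure on $\Sigma_n$, let $1\le s<n$, and let $B_0\in G_s(\theta^{(s)})$. Then $B_0\oplus\diag(\bar\sigma_{s+1},\dots,\bar\sigma_n)\in G_n(\theta)$.
\end{Lemma}

\begin{proof}
Take fields $a_l:\T^s\to\cS_s$ with finitely many values such that $(\theta(a_l),a_l^{\ho})\to(\theta^{(s)},B_0)$. Couple $\theta(a_l)$ optimally with $\theta^{(s)}$, and glue this coupling to $\theta$. We obtain measures on $\Sigma_s\times[\alpha,\beta]^{n-s}$ which have first marginal $\theta(a_l)$ and converge to $\theta$. Lebesgue measure on a level set of $\sigma(a_l)$ has no atoms. Hence these measures are the distributions of $(\sigma(a_l),\rho_l)$ for suitable maps $\rho_l:\T^s\to[\alpha,\beta]^{n-s}$.

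Regard $\hat a_l=a_l\oplus\diag\rho_l$ as a field on $\T^n$ which depends on the first $s$ variables. Then $\theta(\hat a_l)\to\theta$, because ordering the coordinates of a vector is continuous. For $j>s$ the field $\hat a_le_j$ is divergence free, and for $j\le s$ the corrector is that of $a_l$. So $\hat a_l^{\ho}=a_l^{\ho}\oplus\diag\int\rho_l$, and we let $l\to\infty$.
\end{proof}

\begin{Prop}\label{prop:blocks}
Let $k<n$. If $B$ satisfies (i) and (ii) of Theorem~\ref{thm:explicit}, then $B\in G_{n,k}(\theta)$.
\end{Prop}

\begin{proof}
The set $G_{n,k}(\theta)$ is compact and $O(k)$-invariant. It is also convex. To see this, laminate $B_1\oplus B_1'$ and $B_2\oplus B_2'$ in the direction $e_n$, with proportions $t$ and $1-t$. For $\xi\in\R^k$, the flux of the constant field $\xi$ is tangent to the layers, and so it is divergence free. Hence the homogenized matrix has the form $(tB_1+(1-t)B_2)\oplus B'$. It lies in $G_n(\theta)$ by Lemma~\ref{lem:classical}(b).

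Averaging over coordinate reflections, we see that $G_{n,k}(\theta)$ contains the diagonal part of each of its elements. Let $K=\{\mu\in\R^k:\diag\mu\in G_{n,k}(\theta)\}$. This is a compact convex set, invariant under permutations. We may assume that $B=\diag(\ell_1,\dots,\ell_k)$, and we must show that $\ell\in K$.

We claim that for every $J\subset\{1,\dots,k\}$ there is $\mu\in K$ with
\begin{equation}\label{eq:orthant}
\mu_j\le\ell_j\ \text{ for }j\in J,\qquad\mu_j\ge\ell_j\ \text{ for }j\notin J .
\end{equation}
This is enough. Indeed, if $\ell\notin K$, there is $v\in\R^k$ with $v\cdot(\mu-\ell)<0$ for all $\mu\in K$. This contradicts \eqref{eq:orthant} for $J=\{j:v_j<0\}$.

To prove the claim, permute the coordinates so that $J=\{1,\dots,s\}$, where $0\le s\le k$. Let $\rho=(\bar\sigma_{n-k+s+1},\dots,\bar\sigma_n)\in\R^{k-s}$. Suppose first that $s\ge1$. By (i) and Lemma~\ref{lem:dual}(b),(c), there is $B_0\in G_s(\theta^{(s)})$ with $B_0\le\diag(\ell_1,\dots,\ell_s)$. Let $\mu'\in\R^s$ be its diagonal. By Lemma~\ref{lem:column}, $B_0\oplus\diag\rho\in G_{n,k}(\theta)$, and hence $(\mu',\rho)\in K$. If $s=0$, we apply Lemma~\ref{lem:column} to any element of $G_1(\theta^{(1)})$. Since $n-k+1\ge2$, it shows that $\rho\in K$.

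In both cases $(\mu',\mu'')\in K$ for every $\mu''$ in the convex hull of the permutations of $\rho$. By (ii), the sum of the $j$ largest entries of $(\ell_{s+1},\dots,\ell_k)$ is at most the sum of the $j$ largest entries of $\rho$, for each $j\le k-s$. By the characterization of weak majorization \cite{MOA}, some point $\mu''$ of that convex hull dominates $(\ell_{s+1},\dots,\ell_k)$ in every coordinate. This proves \eqref{eq:orthant}.
\end{proof}

\section{Constraints on the \texorpdfstring{$H$}{H}-limits}\label{sec:necessary}

In this section $A_i$ has $H$-limit $A^*$ and composition $(\theta_x)$. We pass to a subsequence for which the correctors of Proposition~\ref{prop:corr} exist.

\subsection{The collapsed case}

\begin{Prop}\label{prop:collapsed}
For almost every $x$, the pair $(\theta_x,A^*(x))$ satisfies (i) and (ii) of Theorem~\ref{thm:explicit}. In particular, if $k<n$, then $A^*(x)\in G_{n,k}(\theta_x)$.
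\end{Prop}

\begin{proof}
For a nonnegative $c\in C(\Sigma_k)$, define
\[
W(H)=\min_{A\in\cS_n}\big\{\tr(HAH^T)+c(\sigma_1(A),\dots,\sigma_k(A))\big\},\qquad H\in\R^{k\times n}.
\]
This function satisfies \eqref{eq:W} with $p=2$, and $W_0\ge W_c^{\qc}$ by Lemma~\ref{lem:dual}(a). Let $b\in\cD^k$, and let $w_i$ be the map with components $w_i(b^j)$. Then
\[
W(dw_i)\le\sum_jA_i[\nabla w_i(b^j)]+c(\sigma_1(A_i),\dots,\sigma_k(A_i)).
\]
From \eqref{eq:corr} and Proposition~\ref{prop:liminf} we obtain
\[
\sum_jA^*[\nabla b^j]+\int c\,d\theta_x^{(k)}\ge W_c^{\qc}(db)\qquad\text{almost everywhere.}
\]
Let $b$ range over $\cD_0^k$ and $c$ over a countable dense set. Adding a constant to $c$ changes both sides equally. By continuity, \eqref{eq:dual} holds for $B=A^*(x)$ and $\theta'=\theta_x^{(k)}$ at almost every $x$. Lemma~\ref{lem:dual}(c) gives (i).

For (ii), let $j\le k$ and $b\in\cD^j$. By Ky Fan's inequality,
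\[
\sum_{l\le j}A_i[\nabla b_i^l]\le\|g(b_i)\|_{\rm op}\big(\sigma_n(A_i)+\dots+\sigma_{n-j+1}(A_i)\big).
\]
Moreover $A_i[\nabla b_i^l]\ge2\langle A_i\nabla w_i(b^l),\nabla b_i^l\rangle-A_i[\nabla w_i(b^l)]$. Passing to the limit by \eqref{eq:corr} and Lemma~\ref{lem:gram}, we get
\[
\sum_{l\le j}A^*[\nabla b^l]\le\|g(b)\|_{\rm op}\int(\sigma_n+\dots+\sigma_{n-j+1})\,d\theta_x\qquad\text{almost everywhere.}
\]
Now let $\nabla b(x)$, with $b\in\cD_0^j$, tend to orthonormal eigenvectors for the $j$ largest eigenvalues of $A^*(x)$. The last assertion follows from Proposition~\ref{prop:blocks}.
\end{proof}

\subsection{The noncollapsed case}
The set $G_n(\theta)$ need not be convex, and one-sided bounds do not determine it. When $k=n$ we therefore transplant the microstructure itself to a Euclidean cube. The first step of the proof is a version of the rectifiability argument of \cite{CC3}.

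\begin{Prop}\label{prop:noncollapsed}
If $k=n$, then $A^*(x)\in G_n(\theta_x)$ for almost every $x$.
\end{Prop}

\begin{proof}
Let $\phi,\phi'$ range over the eigenbasis. Along a subsequence, $|\Hess\phi_i|\,m_i\wto h_\phi\,m$ with $h_\phi\in L^2(m)$. Fix a point $x$ at which the $\nabla\phi$ span $T_xX$, and which is a Lebesgue point of all the functions
\[
h_\phi,\qquad\langle\nabla\phi,\nabla\phi'\rangle,\qquad\langle A^*\nabla\phi,\nabla\phi'\rangle,\qquad\langle A^*\nabla\phi,A^*\nabla\phi'\rangle,\qquad x'\mapsto\int c\,d\theta_{x'},
\]
where $c$ ranges over a countable dense subset of $C(\Sigma_n)$. Choose $b\in\cD^n$ with $b(x)=0$ and $g(b)(x)=I$. Let $B$ be the matrix of $A^*(x)$ in the basis $\nabla b(x)$, and let $L\ge1$ be a Lipschitz constant for all the $b_i$. Constants may depend on $L$. With $K=4\sqrt n+2$, put
\[
Q=(-r,r)^n,\qquad\Omega=M_i\cap B_{Kr}(x),\qquad U=\Omega\cap b_i^{-1}(Q).
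\]
We discard the countably many $r$ for which $\{d(\cdot,x)=Kr\}$ or $b^{-1}(\partial Q)$ has positive $m$-measure. Then the weak limits below can be integrated over $U$. In this proof, $o(1)$ denotes a quantity with $\lim_{r\to0}\limsup_{i\to\infty}|o(1)|=0$. We always take $r$ small and then $i$ large.

\emph{Step 1: $b_i$ is bi-Lipschitz off a small set.} Let $h=|g(b_i)-I|+r|\Hess b_i|$. By the choice of $x$, the average of $h$ over $M_i\cap B_{9Kr}(x)$ is $o(1)$. For a constant $0<\eta\le\frac12$ to be fixed, let
\[
S=\Big\{q\in\Omega:\fint_{B_\rho(q)}h\,dm_i\le\eta\text{ for all }\rho\le8Kr\Big\}.
\]
The weak type inequality gives $m_i(\Omega\setminus S)=o(1)\,m_i(\Omega)$. Note that $|g(b_i)-I|\le\frac12$ on $S$.

Let $\gamma$ be a unit speed geodesic of length $\ell\le4Kr$ from $z$ to $z'$. Since $db_i$ is a square matrix, $|(b_i\circ\gamma)'|\ge1-|g(b_i)-I|$. The oscillation of $(b_i\circ\gamma)'$ is at most $\int_\gamma|\Hess b_i|$. Therefore
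\[
|b_i(z)-b_i(z')|\ge\ell-C\int_\gamma h .
\]
Now let $q\in S$, $q'\in\Omega$ and $\rho=d(q,q')$. By \eqref{eq:segment} on $B_{2\rho}(q)$, there are points $z,z'$ within distance $\rho/16L$ of $q,q'$ such that $I_h(z,z')\le C\eta\rho$. Hence $|b_i(q)-b_i(q')|\ge(\frac34-C\eta)\rho$. We fix $\eta$ so that
\begin{equation}\label{eq:bilip}
|b_i(q)-b_i(q')|\ge\tfrac12d(q,q')\qquad\text{for }q\in S,\ q'\in\Omega .
\end{equation}
The set $U$ contains $M_i\cap B_{r/2L}(x)$. So $m_i(U)$ is comparable to $m_i(\Omega)$, and that small ball meets $S$. By \eqref{eq:bilip}, $U\subset B_{(K-1)r}(x)$. In particular $U$ is relatively compact in $\Omega$.

\emph{Step 2: $b_i$ almost preserves the measure.} Let $J$ be a smooth function of $g(b_i)$ with values in $[0,1]$, equal to $1$ where $|g(b_i)-I|\le\frac14$ and to $0$ where $|g(b_i)-I|\ge\frac12$. Put $Y^j=J\,\nabla b_i\,g(b_i)^{-1}e_j$, so that $|\Div Y^j|\le C|\Hess b_i|$. For $f\in C_c^1(Q)$, the function $f\circ b_i$ has compact support in $U$, and
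\[
\int_U(\partial_jf)\circ b_i\;J\,dm_i=\int_U\langle\nabla(f\circ b_i),Y^j\rangle\,dm_i=-\int_Uf\circ b_i\,\Div Y^j\,dm_i .
\]
So the image of $Jm_i|_U$ under $b_i$ has a $BV$ density on $Q$, with total variation $o(1)\,m_i(U)/r$. We apply the Poincar\'e inequality in $BV(Q)$ and use that $1-J\le4h$. It follows that the image of $m_i|_{U\cap S}/m_i(U)$ differs from normalized Lebesgue measure on $Q$ by $o(1)$ in total variation.

\emph{Step 3: the transplanted field.} For $q\in U\cap S$, let $a_i(b_i(q))$ be the matrix of $A_i(q)$ in the frame $E(b_i)$. This is well defined by \eqref{eq:bilip}. Put $a_i=\alpha I$ on the rest of $Q$, and extend $a_i$ periodically. By Step 2, $\int c\,d\theta(a_i)=\int c\,d\theta_x+o(1)$ for every $c\in C(\Sigma_n)$.

Suppose that $u$ and $f$ are Lipschitz functions on $M_i$ and on $Q$, with constants bounded independently of $r$ and $i$, and that $u=f\circ b_i$ on $U\cap S$. The map $b_i$ is a local diffeomorphism near $S$. The chain rule and Step 2 give
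\begin{equation}\label{eq:transplant}
\fint_UA_i[\nabla u]\,dm_i=\fint_Qa_i[\nabla f]\,dy+o(1),\qquad
\fint_U\langle\nabla u,\nabla b_i^j\rangle\,dm_i=\fint_Q\partial_jf\,dy+o(1).
\end{equation}
Since $\cG_n$ is closed, it remains to prove that $a_i^{\ho}[\xi]=B[\xi]+o(1)$ for each unit vector $\xi$. Fix $\delta>0$ and let $w_i=w_i(\xi\cdot b)$. By \eqref{eq:corr},
\begin{equation}\label{eq:energyU}
\fint_UA_i[\nabla w_i]\,dm_i=B[\xi]+o(1).
\end{equation}

\emph{Step 4: the upper bound.} Let $\psi$ be a Lipschitz cut-off function equal to $1$ on $B_{Kr}(x)$ and supported in $B_{2Kr}(x)$. The functions $v_i=\psi(w_i-\xi\cdot b_i)$ tend to zero in $L^2$. By \eqref{eq:corr}, $\limsup_i\int|\nabla v_i|^2\le Cm(B_r(x))$. Lemma~\ref{lem:trunc} provides $\Lambda(\delta)$-Lipschitz functions $v_i'$, tending uniformly to zero as $i\to\infty$, with
\[
\fint_UA_i[\nabla(\xi\cdot b_i+v_i')]\,dm_i\le B[\xi]+C\delta+o(1).
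\]
By \eqref{eq:bilip}, we have $v_i'=f_i\circ b_i$ on $U\cap S$, where $f_i$ is $2\Lambda$-Lipschitz on $Q$ and $\sup|f_i|\le\sup|v_i'|$. Truncating $f_i$ between $\pm\dist(\cdot,\partial Q)$ makes it periodic, and changes it on a set whose measure tends to zero as $i\to\infty$. Hence \eqref{eq:transplant} gives $a_i^{\ho}[\xi]\le B[\xi]+C\delta+o(1)$.

\emph{Step 5: the lower bound.} Apply Lemma~\ref{lem:trunc}, with $s=\infty$, to the periodic corrector of $a_i$. We get a periodic $\Lambda(\delta)$-Lipschitz function $\chi_i$, normalized by $\chi_i(0)=0$, with
\[
\fint_Qa_i[\xi+\nabla\chi_i]\,dy\le a_i^{\ho}[\xi]+C\delta .
\]
The functions $u_i=\xi\cdot b_i+\chi_i\circ b_i$ are uniformly Lipschitz on $M_i$. For fixed $r$, every subsequence therefore has a further subsequence converging to a Lipschitz function on $X$. The fields $V_i=A_i\nabla w_i-\nabla b_i\,B\xi$ are tame and converge weakly to $V=A^*\nabla b\,\xi-\nabla b\,B\xi$. The function $|V|^2$ has Lebesgue value zero at $x$. So Lemma~\ref{lem:divcurl} gives $\fint_U\langle V_i,\nabla u_i\rangle=o(1)$. Using \eqref{eq:transplant} and \eqref{eq:energyU}, we conclude that
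\begin{align*}
a_i^{\ho}[\xi]+C\delta&\ge\fint_UA_i[\nabla u_i]+o(1)\ge2\fint_U\langle A_i\nabla w_i,\nabla u_i\rangle-\fint_UA_i[\nabla w_i]+o(1)\\
&=2B\xi\cdot\fint_Q(\xi+\nabla\chi_i)\,dy-B[\xi]+o(1)=B[\xi]+o(1).
\end{align*}
As $\delta$ is arbitrary, the proof is complete.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:explicit}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) was proved in Section~\ref{sec:H}. The necessity in part (2) is given by Propositions~\ref{prop:collapsed} and \ref{prop:noncollapsed}. Suppose now that $A^*(x)\in G_{n,k}(\theta_x)$ almost everywhere.

We first introduce a distance to the target. Take sequences $f_l$ and $\Psi_l$ which are dense in the unit balls of $C(Z)$ and $C(Z\times\Sigma_n)$, and write $R_A=(1-\Div A\nabla)^{-1}$. For a conductivity $A$ on $M_i$ and a measurable family $(\vartheta_q)_{q\in M_i}$ of probability measures on $\Sigma_n$, put
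\begin{multline*}
\mathrm d_i(A,\vartheta)=\sum_l2^{-l}\Big|\int f_l\,R_Af_l\,dm_i-\int f_l\,R_{A^*}f_l\,dm\Big|\\
+\sum_l2^{-l}\Big|\iint\Psi_l\,d\vartheta_q\,dm_i-\iint\Psi_l\,d\theta_x\,dm\Big| .
\end{multline*}
By part (1) and the uniqueness of $H$-limits, it suffices to find $A_i$ with $\mathrm d_i(A_i,\delta_{\sigma(A_i)})\to0$.

Fix $\eta>0$ and a metric for the weak convergence of probability measures on $\Sigma_n$. By separability and inner regularity, there are finitely many disjoint compact sets $K_j\subset X$, with $m(X\setminus\bigcup K_j)<\eta$, together with $b^{(j)}\in\cD^k$ and $(\theta_j,B_j\oplus B_j')\in\cG_n$, such that on $K_j$ the matrix $g(b^{(j)})$ is invertible and
\[
\big|E(b^{(j)})^TA^*E(b^{(j)})-B_j\big|<\eta,\qquad\dist(\theta_x,\theta_j)<\eta .
\]
Choose disjoint open sets $U_j\subset Z$ containing $K_j$. On $U_j\cap M_i$, choose a measurable orthonormal frame whose first $k$ vectors are $E(b_i^{(j)})$ wherever this is defined. Let $\hat A_i$ have matrix $B_j\oplus B_j'$ in that frame, and let $\vartheta^i_q=\theta_j$. Outside $\bigcup U_j$, put $\hat A_i=\alpha I$ and $\vartheta^i_q=\delta_{\sigma(\alpha I)}$.

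By Theorem~\ref{thm:cell} with constant $a$, the $H$-limit of any subsequence of $\hat A_i$ is within $\eta$ of $A^*$ almost everywhere on $\bigcup K_j$. Any weak limit of the families $\vartheta^i$ equals $\theta_j$ on $U_j$. On the fixed space $X$, convergence of conductivities in measure implies strong convergence of their resolvents. Hence
\[
\limsup_i\mathrm d_i(\hat A_i,\vartheta^i)\le\omega(\eta),\qquad\text{where }\omega(\eta)\to0\text{ as }\eta\to0 .
\]
At every point $q$ we have $\hat A_i(q)\in G_n(\vartheta^i_q)$. By Lemma~\ref{lem:classical}(c), applied on the fixed manifold $M_i$, there is a conductivity $A_i^\eta$ with
\[
\mathrm d_i\big(A_i^\eta,\delta_{\sigma(A_i^\eta)}\big)\le\mathrm d_i(\hat A_i,\vartheta^i)+1/i .
\]
Take $A_i=A_i^{\eta_i}$, with $\eta_i\to0$ slowly enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Sufficiency is Proposition~\ref{prop:blocks}. Conversely, let $B\in G_{n,k}(\theta)$. By Theorem~\ref{thm:main}, the constant pair $(\theta,B)$ is attained on the flat tori $\T^k\times i^{-1}\T^{n-k}$. So (i) and (ii) hold by Proposition~\ref{prop:collapsed}.
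\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
In case (1), condition (ii) says that $\lambda_k\le\mu_+$. By the theorem of Murat--Tartar and Lurie--Cherkaev \cite{Tartar,LC,Allaire}, every matrix in $G_k(\theta^{(k)})$ satisfies \eqref{eq:twophase}. By the same theorem, every matrix which satisfies \eqref{eq:twophase} with equality in the trace bound belongs to $G_k(\theta^{(k)})$. The trace bound is preserved when the eigenvalues increase, so it follows from (i). Conversely, if \eqref{eq:twophase} holds, we obtain $B_0$ by lowering $\lambda_1$ until equality is reached.

In case (2), $G_2(\theta^{(2)})$ consists of the matrices with determinant $\sigma_1\sigma_2$ and spectrum in $[\sigma_1,\sigma_2]$; see \cite{Milton}. A matrix dominates one of these exactly when $\lambda_1\ge\sigma_1$ and $\lambda_1\lambda_2\ge\sigma_1\sigma_2$. The other two inequalities are (ii).
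\end{proof}

\appendix

\section{Classical properties of the \texorpdfstring{$G$}{G}-closure}

We recall some facts on symmetric $H$-convergence in Euclidean domains \cite{MT,Allaire}. It is local, it preserves inequalities between coefficients, and it is implied by convergence in measure. For periodic $a$, the fields $a(y/\e)$ $H$-converge to $a^{\ho}$. Finally, the map $a\mapsto a^{\ho}$ is continuous with respect to $H$-convergence on the unit cube.

\begin{Lemma}\label{lem:classical}
\begin{enumerate}
\item[(a)] The set $G_d(\theta)$ is invariant under orthogonal conjugation.
\item[(b)] Let $(\theta_1,B_1),(\theta_2,B_2)\in\cG_d$ and $0\le t\le1$. Let $a=B_1$ for $0<y_d<t$ and $a=B_2$ for $t<y_d<1$. Then $a^{\ho}\in G_d(t\theta_1+(1-t)\theta_2)$.
\item[(c)] Let $M$ be a fixed closed $n$-manifold. If $\hat A$ and $(\vartheta_q)$ are measurable and $\hat A(q)\in G_n(\vartheta_q)$ almost everywhere, then some sequence of conductivities on $M$ has $H$-limit $\hat A$ and composition $(\vartheta_q)$.
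\end{enumerate}
\end{Lemma}

\begin{proof}
Since $\cG_d$ is closed, in (a) and (b) it suffices to consider pairs of the form $(\theta(a_j),a_j^{\ho})$. For (a), restrict the field $Ra_1(R^Ty/\e)R^T$, $R\in O(d)$, to the unit cube. For (b), fill the two layers of the cube with $a_1(y/\e)$ and $a_2(y/\e)$. In both cases, extend the field periodically and let $\e\to0$.

For (c), a diagonal argument shows that the attainable pairs $(\vartheta,\hat A)$ form a set which is closed under convergence in measure. Fix smooth orthonormal frames on finitely many charts. By Lusin's theorem, the given pair is a limit in measure of pairs which, on each of finitely many small disjoint coordinate cubes, equal a constant $(\theta(a),a^{\ho})$ in these frames. On the small remaining set we use the pure material $\alpha I$.

In each cube, change coordinates linearly so that the coordinate frame agrees with the orthonormal one at the centre. Use the conductivity whose matrix in the orthonormal frame is $a(y/\e)$. As $\e\to0$, its composition is $\theta(a)$. In coordinates, its Dirichlet form is within a factor $1+O(\rho)$ of a constant multiple of that of $a(y/\e)$, where $\rho$ is the diameter of the cube. So all its $H$-limits are within $O(\rho)$ of $a^{\ho}$, and we let $\rho\to0$.
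\end{proof}

\section{The curvature bound cannot be dropped}\label{app:example}

Let $M_i=(\R/2\pi\Z)^2\times(\R/\frac{2\pi}i\Z)$, with coordinates $(x,y,z)$ and with the metric for which
\[
e_1=\partial_x,\qquad e_2=\partial_y+4\sin(ix)\,\partial_z,\qquad e_3=\partial_z
\]
is an orthonormal frame. These manifolds are uniformly bi-Lipschitz to flat tori, so they satisfy uniform doubling and Poincar\'e inequalities. Their volume is Lebesgue measure. The projection onto the flat torus $X=(\R/2\pi\Z)^2$ is a Riemannian submersion with fibres of length $2\pi/i$, and it intertwines the Laplacians. Thus $M_i\to X$, and the identity tensor has the identity as its $H$-limit.

For small $t>0$, let $\alpha=1-5t$, $\beta=1+5t$ and
\[
A_i=\big(1-t\kappa(ix,iz)\big)I,\qquad\kappa(x,z)=5\sin x\cos z .
\]
The composition $\theta$ is constant and consists of isotropic materials. Also $\fint\kappa=0$ and $\fint\kappa^2=\frac{25}4$.

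\begin{Prop}
For small $t$, the sequence $A_i$ has a constant $H$-limit $A^*\notin G_{3,2}(\theta)$.
\end{Prop}

\begin{proof}
Lifted to $(\R/2\pi\Z)^3$, the equations form a classical periodic homogenization problem, with data that we may take independent of $z$. So $A^*$ exists and is the upper left $2\times2$ block of the homogenized matrix. In the metric of $M_1$, the cell formula gives
\[
\tr A^*\le\fint_{M_1}(1-t\kappa)\big(|\nabla(x+tv_1)|^2+|\nabla(y+tv_2)|^2\big)
\]
for all periodic $v_1,v_2$. Take $v_1=-\cos x\cos z$ and $v_2=\sin z$. Then $e_1v_1+e_2v_2=\kappa$, while
\[
\fint|\nabla v_1|^2=\tfrac14+1+\tfrac14,\qquad\fint|\nabla v_2|^2=4+\tfrac12 .
\]
Therefore $\tr A^*\le2+(6-\tfrac{25}2)t^2+O(t^3)=2-\tfrac{13}2t^2+O(t^3)$.

Now consider a field $a=I+tF$ on the flat torus $\T^3$, with $|F|_{\rm op}\le5$. Let $\Pi$ be the orthogonal projection onto gradients. Expanding the cell problem gives, uniformly in $F$ and for $|\xi|=1$,
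\[
a^{\ho}[\xi]=\int a[\xi]-t^2\|\Pi(F\xi)\|_2^2+O(t^3).
\]
If $F=fI$, Parseval's identity shows that the sum of $\|\Pi(F\xi)\|_2^2$ over an orthonormal basis of $\R^3$ is the variance of $f$. If $\theta(a_l)\to\theta$, the trace-free parts of the $a_l$ tend to zero in $L^2$. Hence every $B\in G_{3,2}(\theta)$ satisfies $\tr B\ge2-\frac{25}4t^2-O(t^3)$. Since $\frac{13}2>\frac{25}4$, the claim follows.
\end{proof}

\end{document}
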